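\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,mathrsfs,booktabs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\Ts}{\mathrm{T}_{\textsc{s}}}
\newcommand{\Ta}{\mathrm{T}_{\textsc{a}}}
\newcommand{\Vh}{\mathrm{V}_h}
\newcommand{\VV}{\mathbb{V}_h}
\newcommand{\XX}{\mathbb{X}_h}
\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\sX}{\mathscr{X}_h}
\newcommand{\sC}{\mathscr{C}_h}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
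\newcommand{\dive}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewenvironment{proof}{\par\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{asum}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}

\title{\textbf{High frequency coercivity of}\\
\textbf{Generalized Optimized Schwarz Methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known lower bounds for the inf-sup constant $\gamma_h$ of the skeleton
equation in Generalized Optimized Schwarz Methods are at best proportional to
the inf-sup constant $\alpha_h$ of the Helmholtz problem, which degenerates as
the wave number $k$ grows. For a homogeneous medium and a fixed polyhedral
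partition, cross-points included, we construct a subdomain-wise impedance for
which $\gamma_h$ is of the order of $\min(1,k\alpha_h)$, up to powers of
$\log k$. With unit absorption, the number of GMRes iterations is then
polylogarithmic in $k$. The bound also improves by a power of $k$ for every
coercive impedance. For arbitrary media and partitions, we obtain a
bound whose leading term is optimal.
\end{abstract}

\section*{Introduction}

Substructuring of wave problems by exchange of Robin traces goes back to
Despr\'es \cite{Despres}, and geometric convergence in the absence of
cross-points to Collino, Ghanemi and Joly \cite{CGJ}. Cross-points were brought
into the theory by Claeys \cite{Claeys21} and by Claeys and Parolin \cite{CP},
by means of a non-local exchange operator $\Pi$. The resulting Generalized
Optimized Schwarz Method solves an equation $(\Id+\Pi\mS)q=g$ on the skeleton of
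the partition, and the speed of linear solvers is governed by the inf-sup
constant $\gamma_h$ of this equation. For a coercive, possibly non-self-adjoint
impedance $\mT$, Claeys \cite[Thm.~8.3]{Claeys} proved
\begin{equation}\label{Known}
\gamma_h\geq\frac{2\alpha_h}
{[1+(1+t_h^*)^2]\,[(t_h^+)^2+(2\|a\|/t_h^-)^2]}.
\end{equation}
Here $\alpha_h$ and $\|a\|$ are the inf-sup and continuity constants of the
volume problem, $t_h^\pm$ compare $\mT$ with the discrete $\mH^{1/2}$ scalar
product $\Lambda$, and $t_h^*$ measures the skew part of $\mT$. When
$\mT=\mT^*$, the first bracket can be replaced by $\sqrt2$, see
\cite[Prop.~10.4]{CP} and \cite[\S4]{Claeys26}. The theory has since been
extended to abstract settings \cite{Pechstein}, other boundary conditions
\cite{Claeys23}, FEM-BEM coupling \cite{BBCM} and coarse spaces
\cite{Claeys26}. To our knowledge, no lower bound with a better dependence on
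the wave number has been obtained.

This dependence is poor. Take the wave number $\kappa=k_0+i$, as in the numerical
example of \cite{Claeys}, and set $k=|\kappa|$. On resolved meshes $\alpha_h$ is of order $1/k$,
so the right-hand side of \eqref{Known} is $O(1/k)$ for every choice of
impedance. We show that this loss can be avoided. The first three items below
concern a homogeneous medium, a fixed polyhedral partition in dimension $d$, and
a resolution condition which reads $k^3h^2\lesssim1$ when the domain and the
subdomains are convex.
\begin{itemize}
\item We define a subdomain-wise block-diagonal, positive definite impedance
$\Theta$ for which
\[
\gamma_h\geq c\,\frac{\min(1,k\alpha_h)}{(1+\log k)^{2d}}.
\]
This is a special case of Theorem \ref{Main}, which covers all coercive
impedances. It gains a factor $k$ over \eqref{Known}, up to logarithms. For
$\kappa=k_0+i$, GMRes halves the residual in $O(\log^{2d}k)$ iterations.
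\item For real wave numbers the reverse inequality holds up to logarithms
(Theorem \ref{Upper}), so that $\min(1,k\alpha_h)$ is the true size of
$\gamma_h$.
\item In terms of the constants of \eqref{Known}, every coercive impedance gains at least
a factor $\sqrt k$, up to logarithms (Corollary \ref{SameConstants}). For
$\mT=\Lambda$ this exponent is optimal (Proposition \ref{UpperLambda}), so a
change of impedance is needed to gain more.
\item For arbitrary media, meshes and partitions, Theorem \ref{Abstract} gives
a bound that is always better than \eqref{Known}, and whose leading term as
$\alpha_h\to0$ is attained.
\end{itemize}

The idea is to replace the $\mH^1$ norm by the norm associated with the absolute
value of the Helmholtz operator. In this norm, both the local problems and the
global problem have constants of order one away from resonances. The difficulty
is that the norm is not local. Our main technical result, Theorem
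\ref{Restriction}, states that restriction to polyhedral subdomains costs only
logarithms.

Several ingredients have antecedents. The norm is a stationary analogue of
Bourgain's norms \cite{Bourgain} with exponent $b=1/2$. Absolute values were
proposed as preconditioners in \cite{VK}, and $\Theta$ is close in spirit to the
modulus of the square-root impedance of \cite{BAG}. Restriction bounds for
eigenfunctions on smooth hypersurfaces are proved in \cite{BGT,CHT}.
Non-concentration at the vertices of planar domains, and its use to carry such
bounds up to corners, appear in \cite{Christianson,CT}. We need a bilinear
estimate for quasi-modes of two different operators, which we prove by induction
on the dimension. For overlapping methods with perfectly matched layers,
frequency-robust convergence is known at the continuous level for non-trapping
problems \cite{GGGLS}, by different arguments.

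We have not been able to remove the logarithms. The high frequency constants
depend on the partition, so nothing is claimed about scalability in the number
of subdomains, and there is no gain in $k$ for media of fixed contrast. We count
iterations only; on the cost of applying $\Pi$, see \cite{AC}.

\section{Problem under study}

\subsection{Wave propagation problem}

Let $\Omega\subset\RR^d$, $d\leq3$, be a bounded Lipschitz polyhedron,
partitioned into Lipschitz polyhedra $\Omega_1,\dots,\Omega_{\mathrm J}$ with
boundaries $\Gamma_j$ and skeleton $\Sigma=\cup_j\Gamma_j$. Cross-points are
allowed. We consider the Neumann problem for the operator
$-\dive(\mu\nabla\,\cdot)-\kappa^2$.

\begin{asum}\label{A1}
The functions $\kappa,\mu,1/\mu$ are bounded and measurable, with $\mu>0$,
$\Re\kappa\geq0$ and $\Im\kappa\geq0$.
\end{asum}

\noindent
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $\mL^2$ norms and scalar products,
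and set
\[
k:=\max(1,\|\kappa\|_\infty),\qquad
\|v\|_{\mH^1}^2:=\|\nabla v\|^2+k^2\|v\|^2.
\]
The space $\HH:=\prod_j\mH^1(\Omega_j)$ carries the product norm and the form
\[
a(u,v):=\sum_j\int_{\Omega_j}\mu\nabla u\cdot\nabla\overline v
-\kappa^2u\overline v\,dx.
\]

\subsection{Discrete formulation}

Take a simplicial mesh of width $h$ that resolves the partition. For
$\omega\in\{\Omega,\Omega_1,\dots,\Omega_{\mathrm J}\}$, let $\Vh(\omega)$ be the
Lagrange finite element space of some fixed degree. Let
$\VV(\Omega):=\prod_j\Vh(\Omega_j)$, and let $\XX(\Omega)$ be its subspace of
continuous functions, which we identify with $\Vh(\Omega)$. The trace operator
$\mB u:=(u_j|_{\Gamma_j})_j$ maps $\VV(\Omega)$ onto a space $\VV(\Sigma)$, and
$\XX(\Omega)$ onto a subspace $\XX(\Sigma)$. A function $u\in\VV(\Omega)$ lies in
$\XX(\Omega)$ if and only if $\mB u\in\XX(\Sigma)$.

Dual spaces consist of antilinear functionals, and $\XX(\Sigma)^\circ$ is the
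annihilator of $\XX(\Sigma)$. Define $\mA:\VV(\Omega)\to\VV(\Omega)^*$ by
$\langle\mA u,v\rangle=a(u,v)$. For a Hilbert norm $\|\cdot\|_\mW$ on
$\VV(\Omega)$, set
\[
\alpha_\mW:=\inf_{u\in\XX(\Omega)}\sup_{v\in\XX(\Omega)}
\frac{|a(u,v)|}{\|u\|_\mW\|v\|_\mW},\qquad
\|a\|_\mW:=\sup_{u,v\in\VV(\Omega)}\frac{|a(u,v)|}{\|u\|_\mW\|v\|_\mW}.
\]
Zero vectors are excluded from all such quotients. For the $\HH$ norm, these
constants are written $\alpha_h$ and $\|a\|$.

\begin{asum}\label{A2}
The discrete problem is uniquely solvable, that is, $\alpha_h>0$.
\end{asum}

\section{Skeleton formulation}

This section recalls what we need from \cite{Claeys}.

\begin{asum}\label{A3}
The impedance $\mT:\VV(\Sigma)\to\VV(\Sigma)^*$ has the form $\mT=\Ts+i\Ta$,
where $\Ts$ and $\Ta$ are self-adjoint and $\Ts$ is positive definite.
\end{asum}

\noindent
Assumptions \ref{A1}--\ref{A3} are in force throughout. We put
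$\|v\|_{\Ts}^2=\langle\Ts v,v\rangle$ and write $\|\cdot\|_{\Ts^{-1}}$ for the
dual norm. With $\mR:\XX(\Sigma)\to\VV(\Sigma)$ the inclusion, the exchange and
scattering operators are
\[
\Pi:=2\Ts\mR(\mR^*\mT^*\mR)^{-1}\mR^*-\Id,\qquad
\mS:=\Id+2i\Ts\mB(\mA-i\mB^*\mT\mB)^{-1}\mB^*.
\]
The transmission conditions and the local equations define two subspaces of
$\VV(\Sigma)\times\VV(\Sigma)^*$,
\[
\sX:=\XX(\Sigma)\times\XX(\Sigma)^\circ,\qquad
\sC:=\{(\mB u,p):\ u\in\VV(\Omega),\ \mA u=\mB^*p\}.
\]

\begin{lem}[{\cite[Sections 3--6]{Claeys}}]\label{Recall}
The operators $\Pi$ and $\mS$ are well defined, and the following hold.
\begin{itemize}
\item[i)] In the norm $\|\cdot\|_{\Ts^{-1}}$, $\Pi$ is an isometry and $\mS$ is a
contraction. If $\kappa^2$ is real, $\mS$ is an isometry.
\item[ii)] For a pair $(v,p)$, set $q_-=p-i\mT v$ and $q_+=p+i\mT^*v$. Then
$(v,p)\in\sX$ if and only if $q_-+\Pi q_+=0$, and $(v,p)\in\sC$ if and only if
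$q_+=\mS q_-$.
\item[iii)] $\Id+\Pi\mS$ is invertible. Given $f\in\VV(\Omega)^*$, let
$u_f=(\mA-i\mB^*\mT\mB)^{-1}f$ and let $q$ solve
$(\Id+\Pi\mS)q=-2i\Pi\Ts\mB u_f$. Then $u=u_f+(\mA-i\mB^*\mT\mB)^{-1}\mB^*q$ is
the element of $\XX(\Omega)$ such that $a(u,v)=\langle f,v\rangle$ for all
$v\in\XX(\Omega)$.
\end{itemize}
\end{lem}

\noindent
The object of our study is
\[
\gamma_h:=\inf_q\frac{\|(\Id+\Pi\mS)q\|_{\Ts^{-1}}}{\|q\|_{\Ts^{-1}}}\in(0,2].
\]
By \cite[Cor.~6.2]{Claeys}, the operator $\Id+\Pi\mS$ is coercive with constant
$\gamma_h^2/2$. For GMRes, the iteration count is linear in $1/\gamma_h$. This
follows from a standard averaging argument, see for instance \cite{AHLL}.

\begin{lem}\label{GMRes}
GMRes in the $\Ts^{-1}$ scalar product at least halves the residual in any
$n\geq4/\gamma_h$ consecutive iterations.
\end{lem}
\begin{proof}
The operator $\frac1{n+1}\sum_{j=0}^n(-\Pi\mS)^j$ is a polynomial of degree $n$
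in $\Id+\Pi\mS$ with constant term $1$. It equals
$\frac1{n+1}(\Id+\Pi\mS)^{-1}(\Id-(-\Pi\mS)^{n+1})$, so its norm is at most
$2/((n+1)\gamma_h)$.
\end{proof}

\section{Coercivity estimate in an arbitrary volume norm}

As in \cite[Sect.~8]{Claeys}, we relate $\gamma_h$ to the relative position of
$\sC$ and $\sX$. We measure it in a norm that takes the skew part of $\mT$ into
account:
\[
\|(v,p)\|_\mT^2:=\|v\|_{\Ts}^2+\|p+\Ta v\|_{\Ts^{-1}}^2,\qquad
\nu_h:=\sup_{\bc\in\sC}\frac{\|\bc\|_\mT}{\dist_\mT(\bc,\sX)}.
\]

\begin{lem}\label{Angle}
We have $\nu_h\leq2/\gamma_h\leq\nu_h+1$. If $\kappa^2$ is real, then
$\nu_h=2/\gamma_h$.
\end{lem}
\begin{proof}
In this proof $|\cdot|$ stands for $\|\cdot\|_{\Ts^{-1}}$. Since
$q_\pm=(p+\Ta v)\pm i\Ts v$, the map $(v,p)\mapsto(q_-,q_+)$ is bijective and
\begin{equation}\label{Energy}
2\|(v,p)\|_\mT^2=|q_-|^2+|q_+|^2.
\end{equation}
In these coordinates $\sC=\{(q,\mS q)\}$ and $\sX=\{(-\Pi r,r)\}$. Let $\bc$
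correspond to $(q,\mS q)$ and put $g=(\Id+\Pi\mS)q$. As $\Pi$ is an isometry,
\[
\dist_\mT(\bc,\sX)^2=\tfrac12\min_r\big(|q+\Pi r|^2+|\Pi\mS q-\Pi r|^2\big)
=\tfrac14|g|^2.
\]
Moreover $|q|-|g|\leq|\mS q|\leq|q|$, so \eqref{Energy} gives
$|q|-|g|/2\leq\|\bc\|_\mT\leq|q|$. If $\mS$ is an isometry, then
$\|\bc\|_\mT=|q|$. Divide by $|g|/2$ and take the supremum over $q$.
\end{proof}

Given a Hilbert norm $\|\cdot\|_\mW$ on $\VV(\Omega)$, let $\mB^\dagger v$ be the
lifting of $v\in\VV(\Sigma)$ of minimal $\mW$-norm, and set
\[
t_\mW^-:=\inf_v\frac{\|v\|_{\Ts}}{\|\mB^\dagger v\|_\mW},\qquad
t_\mW^+:=\sup_v\frac{\|v\|_{\Ts}}{\|\mB^\dagger v\|_\mW},\qquad
t_h^*:=\sup_v\frac{\|\Ta v\|_{\Ts^{-1}}}{\|v\|_{\Ts}}.
\]
For the $\HH$ norm we write $t_h^\pm$, and we define the positive operator
$\Lambda$ by $\|v\|_\Lambda=\|\mB^\dagger v\|_{\HH}$.

\begin{thm}\label{Abstract}
For every Hilbert norm $\|\cdot\|_\mW$ on $\VV(\Omega)$,
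\[
\gamma_h\geq\frac{2\alpha_\mW}{M+\alpha_\mW},\qquad
M:=(t_\mW^+)^2+\big(\|a\|_\mW/t_\mW^-+t_h^*t_\mW^+\big)^2.
\]
If $\kappa^2$ is real, then $\gamma_h\geq2\alpha_\mW/M$.
\end{thm}
\begin{proof}
By Lemma \ref{Angle} it suffices to prove $\nu_h\leq M/\alpha_\mW$. Let
$\bc=(\mB u,p)$ with $\mA u=\mB^*p$. We have
$\|\mB u\|_{\Ts}\leq t_\mW^+\|u\|_\mW$. From
$\langle p,v\rangle=a(u,\mB^\dagger v)$ we get
$\|p\|_{\Ts^{-1}}\leq\|a\|_\mW\|u\|_\mW/t_\mW^-$. Hence
$\|\bc\|_\mT\leq\sqrt M\|u\|_\mW$.

Let $Q$ be the Galerkin projector onto $\XX(\Omega)$ for the form $a$. Its norm
is at most $\|a\|_\mW/\alpha_\mW$. So is that of $\Id-Q$, because
$\|\Id-Q\|=\|Q\|$ for any projector $Q\neq0,\Id$ in a Hilbert space \cite{XZ}.
Take $\by\in\sX$ and write $\bc-\by=(v',p')$. Then
$u-\mB^\dagger v'\in\XX(\Omega)$, so $(\Id-Q)u=(\Id-Q)\mB^\dagger v'$. Also
$a(Qu,v)=\langle p',\mB v\rangle$ for $v\in\XX(\Omega)$. Therefore
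\[
\alpha_\mW\|u\|_\mW\leq\frac{\|a\|_\mW}{t_\mW^-}\|v'\|_{\Ts}
+t_\mW^+\|p'\|_{\Ts^{-1}}\leq\sqrt M\,\|\bc-\by\|_\mT,
\]
where we used
$\|p'\|_{\Ts^{-1}}\leq\|p'+\Ta v'\|_{\Ts^{-1}}+t_h^*\|v'\|_{\Ts}$ and the
Cauchy-Schwarz inequality.
\end{proof}

For the $\HH$ norm, the inequality $\alpha_h\leq t_h^+\|a\|/t_h^-$ shows that
this bound is always larger than \eqref{Known} and than its self-adjoint
variant. The next example shows that $M$ cannot be lowered.

\begin{example}
Fix $0<t^-\leq t^+$ and $t^*\geq0$. Split $(-1,1)$ into two subdomains, each made
of one $\mathbb P_1$ element of length $1$, and take $\kappa^2=6$,
$\mu=2+\eps$. In the basis (outer node, inner node) of either subdomain, the
$\mH^1$ Gram matrix is $3\,\Id$. The block of $\mA$, and our choice for the block of $\mT$, are
\[
\mA_j=\begin{pmatrix}\eps&-3-\eps\\-3-\eps&\eps\end{pmatrix},\qquad
\mT_j=3\begin{pmatrix}(t^+)^2&-it^*t^+t^-\\-it^*t^+t^-&(t^-)^2\end{pmatrix}.
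\]
For small $\eps>0$ we have $\alpha_h=\eps/3$, $\|a\|=1+2\eps/3$,
$t_h^\pm=t^\pm$ and $t_h^*=t^*$. Let $u$ have nodal values $\pm(1,\eta)$ on the
two subdomains, and let $\bc=(u,\mA u)\in\sC$. Removing the outer Dirichlet
values and the inner Neumann values, which form an element of $\sX$, gives
\[
\tfrac12\dist_\mT(\bc,\sX)^2\leq3(t^-)^2\eta^2+\frac{(\eps-b\eta)^2}{3(t^+)^2},
\qquad b=3+\eps+3t^*t^+t^-.
\]
As $\eps\to0$, the minimum of the right-hand side is equivalent to $\eps^2/(3M)$
and is reached at some $\eta=O(\eps)$, for which
$\frac12\|\bc\|_\mT^2\to3M$. Hence $\nu_h\sim M/\alpha_h$ and
$\gamma_h\sim2\alpha_h/M$.
\end{example}

\section{A norm adapted to the frequency}\label{SecNorm}

For an open set $\omega$, let $L_\omega\geq0$ be the Neumann Laplacian, that is,
the self-adjoint operator in $\mL^2(\omega)$ associated with the form
$\|\nabla u\|^2$ on $\mH^1(\omega)$. For
$\omega\in\{\Omega,\Omega_1,\dots,\Omega_{\mathrm J}\}$, let $L_{\omega,h}$ be the
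operator in $\Vh(\omega)$ associated with the same form. The quality of the mesh
is measured by
\[
\eps_h:=\max_\omega\ \sup_{\|f\|=1}\ \inf_{v\in\Vh(\omega)}
\|(L_\omega+k^2)^{-1}f-v\|_{\mH^1}.
\]
We always have $\eps_h\leq1/k$. On shape regular meshes, $\eps_h\to0$ as $h\to0$,
and $\eps_h\leq Ch$ if $\Omega$ and the $\Omega_j$ are convex. From now on we
assume the following.

\begin{asum}\label{A4}
We have $\mu=1$, and the parameter $s$ satisfies
\[
\max\big(k,\ \|\kappa^2-k^2\|_\infty,\ k^4\eps_h^2\big)\leq s\leq2k^2.
\]
\end{asum}

\noindent
The value $s=2k^2$ is admissible for every $\kappa$ and every mesh. The case of
main interest is $s=2k$. It is admissible when $k^3\eps_h^2\leq2$ and $\kappa$ is
either a real constant or $k_0+i$. We put
\[
\ell:=1+\log\max(1,k^2/s)\leq1+\log k.
\]
Unless otherwise stated, $c,C>0$ depend only on the polyhedra
$\Omega_1,\dots,\Omega_{\mathrm J}$. Define
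\begin{align*}
w_\omega(u)&:=\big\|\,|L_\omega-k^2|^{1/2}u\big\|^2+s\|u\|^2,
&&u\in\mH^1(\omega),\\
w_{\omega,h}(u)&:=\big\|\,|L_{\omega,h}-k^2|^{1/2}u\big\|^2+s\|u\|^2,
&&u\in\Vh(\omega).
\end{align*}
Both forms are at most $3\|u\|_{\mH^1}^2$. In the sequel $\mW$ is the following
norm, and $\Theta$ is the associated positive operator on traces:
\begin{equation}\label{DefTheta}
\|u\|_\mW^2:=\sum_jw_{\Omega_j,h}(u_j),\qquad
\langle\Theta v,v\rangle=\|v\|_\Theta^2:=\min_{\mB u=v}\|u\|_\mW^2.
\end{equation}
Thus $\Theta$ is subdomain-wise block-diagonal, and $t_\mW^\pm$ are the extreme
values of $\|v\|_{\Ts}/\|v\|_\Theta$. Since $|\kappa^2-k^2|\leq s$, the spectral
theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{Continuity}
\|a\|_\mW\leq1,\qquad
|a(u,v)|\leq\sum_jw_{\Omega_j}(u)^{1/2}w_{\Omega_j}(v)^{1/2}
\quad\forall u,v\in\HH.
\end{equation}

\begin{lem}\label{Equivalence}
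For $u\in\Vh(\omega)$, we have $w_\omega(u)\leq13\,w_{\omega,h}(u)$ and
$w_{\omega,h}(u)\leq13\,w_\omega(u)$.
\end{lem}
\begin{proof}
Let $P_h$ be the $\mL^2$ projection onto $\Vh(\omega)$, and set
$Y=(L_\omega+k^2)^{-1}$, $Y_h=(L_{\omega,h}+k^2)^{-1}P_h$. Then $Y_hf$ is the
$\mH^1$ projection of $Yf$, so $((Y-Y_h)f,f)=\|(Y-Y_h)f\|_{\mH^1}^2$. Hence, in
$\mL^2(\omega)$,
\begin{equation}\label{Resolvents}
0\leq Y-Y_h\leq\eps_h^2.
\end{equation}
The operators $Z=2k^2Y-\Id$ and $Z_h=2k^2Y_h-\Id$ thus differ by at most
$\eta:=2s/k^2$ in norm. So $Z^2\leq2(|Z_h|+\eta)^2$, and since the square root is
operator monotone, $|Z|\leq\sqrt2(|Z_h|+\eta)$. For $x\geq0$ and
$z=(k^2-x)/(k^2+x)$ we have
\[
k^2|z|\leq|x-k^2|\leq(x-k^2)+4k^2|z|.
\]
Apply the second inequality to $L_\omega$ and the first to $L_{\omega,h}$:
\begin{align*}
w_\omega(u)&\leq\|\nabla u\|^2+(s-k^2)\|u\|^2+4k^2(|Z|u,u)\\
&\leq w_{\omega,h}(u)+4\sqrt2\big(k^2(|Z_h|u,u)+2s\|u\|^2\big)
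\leq(1+8\sqrt2)\,w_{\omega,h}(u).
\end{align*}
The other inequality follows by exchanging the two operators.
\end{proof}

\begin{lem}\label{GlobalInfSup}
The inf-sup constant of $a$ on $\Vh(\Omega)$ for the norm $w_{\Omega,h}^{1/2}$ is
at least $\frac1{14}\min(1,k^2\alpha_h/s)$.
\end{lem}
\begin{proof}
We work in $\Vh(\Omega)$ with the $\mL^2$ scalar product. Let
$\mathcal A=L_{\Omega,h}-P_h\kappa^2$, $\mathcal A_0=L_{\Omega,h}-k^2-is$ and
$G=(|L_{\Omega,h}-k^2|+s)^{1/2}$. Then $D=\mathcal A-\mathcal A_0$ has norm at
most $2s$, and $\|\mathcal A^{-1}\|\leq1/(k^2\alpha_h)$. The spectral theorem
gives $\|G\mathcal A_0^{-1}G\|\leq\sqrt2$ and
$\|G\mathcal A_0^{-1}\|=\|\mathcal A_0^{-1}G\|\leq\sqrt{2/s}$. From
\[
\mathcal A^{-1}=\mathcal A_0^{-1}-\mathcal A_0^{-1}D\mathcal A_0^{-1}
+\mathcal A_0^{-1}D\mathcal A^{-1}D\mathcal A_0^{-1}
\]
we obtain $\|G\mathcal A^{-1}G\|\leq\sqrt2+4+8s/(k^2\alpha_h)$. The left-hand side
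is the inverse of the inf-sup constant.
\end{proof}

To bound $\alpha_\mW$ from below, it remains to compare $\sum_jw_{\Omega_j}$ with
$w_\Omega$. This occupies the next two sections.

\section{Quasi-modes in polyhedral domains}

\subsection{Non-concentration at the apex of a cone}

The first lemma is a Morawetz estimate, with the multiplier of Perthame and Vega
\cite{PV}. No regularity of the cone is needed.

\begin{lem}\label{Morawetz}
Let $O\subset\RR^m$ be an open cone with apex $0$, let $K>0$, $U\in D(L_O)$ and
$F=(L_O-K^2)U$. For all $R\geq1/K$,
\[
E(R):=\int_{O\cap\{|x|<R\}}|\nabla U|^2+K^2|U|^2\,dx
\leq8mR\,\|F\|\,(\|\nabla U\|+K\|U\|).
\]
\end{lem}
\begin{proof}
Let $X(x)=x/\max(|x|,R)$. For $|t|<R$, the radial map $\Phi_t=\Id+tX$ is a
bi-Lipschitz bijection of $O$. Put $U_t=U\circ\Phi_t^{-1}\in\mH^1(O)$. The map
$t\mapsto U_t$ is differentiable in $\mL^2$ at $t=0$, with derivative
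$-X\cdot\nabla U$. By a change of variables, at $t=0$,
\[
\frac d{dt}\|U_t\|^2=\int_O|U|^2\dive X,\qquad
\frac d{dt}\|\nabla U_t\|^2=\int_O|\nabla U|^2\dive X
-2\,DX\nabla U\cdot\nabla\overline U.
\]
The function $U$ minimises $V\mapsto\|\nabla V\|^2-2\Re(K^2U+F,V)$ over
$\mH^1(O)$. Differentiating along $U_t$ gives
\[
\int_O2\,DX\nabla U\cdot\nabla\overline U+(K^2|U|^2-|\nabla U|^2)\dive X
=2\Re(F,X\cdot\nabla U).
\]
Testing the equation with $\vartheta U$, where $\vartheta=(m-1)/\max(|x|,R)$,
gives
\[
\int_O\vartheta(|\nabla U|^2-K^2|U|^2)
+\Re(\overline U\,\nabla\vartheta\cdot\nabla U)=\Re(F,\vartheta U).
\]
For $|x|<R$ we have $DX=\Id/R$ and $\dive X-\vartheta=1/R$. For $|x|>R$ we have
$DX\geq0$ and $\dive X=\vartheta$. Adding the two identities,
\[
\frac{E(R)}R\leq(m-1)\int_{|x|>R}\frac{|U||\nabla U|}{|x|^2}
+\|F\|\Big(2\|\nabla U\|+\frac{m-1}R\|U\|\Big).
\]
Let $R_0=2m/K$ and $E_*=\sup_{R\geq R_0}E(R)/R<\infty$. For $R\geq R_0$, the
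integral is at most $K^{-1}\int_R^\infty E(r)r^{-3}dr\leq E_*/(2m)$. Hence
$E_*\leq\|F\|(4\|\nabla U\|+K\|U\|)$. For $1/K\leq R\leq R_0$, use
$E(R)\leq E(R_0)\leq2mRE_*$.
\end{proof}

\subsection{A bilinear estimate}

Let $\cH$ be a finite family of affine hyperplanes in $\RR^m$. Its \emph{cells}
are the connected components of the complement of their union. A
\emph{configuration} consists of $\cH$ and two open sets $\omega\subset O$, each
of which is the interior of the closure of a union of cells. It is \emph{conical}
if all the hyperplanes contain $0$. Let $O_\delta$ be the set of points of $O$
within distance $\delta$ of a hyperplane of $\cH$. For $\lambda\in\RR$,
$U\in D(L_O)$ and $\psi\in D(L_\omega)$, set
\begin{gather*}
\cN(U,\psi):=(U,L_\omega\psi)_{\mL^2(\omega)}-(L_OU,\psi)_{\mL^2(\omega)},\\
[U]_\sigma^2:=\sigma^2\|U\|^2+\sigma^{-2}\|(L_O-\lambda)U\|^2,
\end{gather*}
and define $[\psi]_\tau$ in the same way with $L_\omega$. Formally, $\cN$ pairs
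the normal derivative of $U$ with the trace of $\psi$ on $\partial\omega$. Note
that
\begin{equation}\label{Gradient}
\|\nabla U\|^2\leq\max(\lambda,0)\|U\|^2+[U]_\sigma^2.
\end{equation}

Call a smooth compactly supported function $\chi$ \emph{admissible} if its normal
derivative vanishes on every hyperplane of $\cH$. Integrating by parts in each
cell, we then find that $\chi U\in D(L_O)$ and
\begin{equation}\label{Commutator}
L_O(\chi U)=\chi L_OU-2\nabla\chi\cdot\nabla U-U\Delta\chi.
\end{equation}
The same holds on $\omega$. If $\tilde\chi$ is also admissible and equals $1$ on
the support of $\chi$, then $\cN(U,\chi\psi)=\cN(\tilde\chi U,\chi\psi)$.

We shall use the following partition of unity. Given a compact set
$\mathcal K$, choose finitely many $x_i\in\mathcal K$ and $\rho_i\leq1/12$ such
that the balls $B(x_i,\rho_i)$ cover $\mathcal K$, and the closure of
$B(x_i,3\rho_i)$ only meets hyperplanes that contain $x_i$. In this larger ball,
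the configuration coincides with a conical one centred at $x_i$, which we call
the tangent configuration. Take functions $\zeta_i,\tilde\varphi_i$, radial about
$x_i$, equal to $1$ on the balls of radii $\rho_i,2\rho_i$ and supported in the
balls of radii $2\rho_i,3\rho_i$, respectively. Then
\begin{equation}\label{Partition}
\varphi_i:=\zeta_i\prod_{i'<i}(1-\zeta_{i'})\quad\text{satisfies}\quad
\sum_i\varphi_i=1\text{ on }\mathcal K,\quad
\tilde\varphi_i=1\text{ on }\operatorname{supp}\varphi_i,
\end{equation}
and all these functions are admissible.

\begin{prop}\label{Bilinear}
For each conical configuration in $\RR^m$ there is a constant $C$ with the
following property. Let $\lambda\in\RR$, $0<\sigma\leq\tau$, $\delta>0$ and
$\ell_\sigma:=1+\log\max(1,\lambda/\sigma^2)$. For all $U\in D(L_O)$ and
$\psi\in D(L_\omega)$ with bounded support,
\begin{align}
|\cN(U,\psi)|&\leq C\ell_\sigma^{m-1}[U]_\sigma[\psi]_\tau,\label{Flux}\\
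\|U\|_{\mL^2(O_\delta)}^2&\leq C\delta\sigma^{-1}[U]_\sigma^2.\label{Layer}
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: the case $\lambda\leq\sigma^2$.} By \eqref{Gradient},
$\|\nabla U\|\leq C[U]_\sigma$ and $\|\nabla\psi\|\leq C[\psi]_\tau$. Since
$x\leq|x-\lambda|+\sigma^2$ for $x\geq0$, we also have
$\|L_OU\|\leq2\sigma[U]_\sigma$. Now \eqref{Flux} follows from
$\cN(U,\psi)=(\nabla U,\nabla\psi)-(L_OU,\psi)$ and
$\|\psi\|\leq[\psi]_\tau/\sigma$. Each cell is a convex cone. By dilation
invariance, it has an extension operator bounded uniformly in $\sigma$ for the
norm $\sigma\|\cdot\|+\|\nabla\cdot\|$. For $V\in\mH^1(\RR^m)$, the integral of
$|V|^2$ over a slab of width $2\delta$ is at most
$2\delta\|V\|\|\nabla V\|$. This gives \eqref{Layer}.

In the remaining steps $\lambda=K^2$ with $K>\sigma$, and we argue by induction
on $m$.

\smallskip
\emph{Step 2: the case $m=1$.} We extend functions on a half-line evenly. For all
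$\tau>0$, and for $\sigma<K$,
\[
\int_\RR\frac{\tau^2\,d\xi}{\tau^4+(\xi^2-K^2)^2}\leq\frac CK,\qquad
\int_\RR\frac{\sigma^2\xi^2\,d\xi}{\sigma^4+(\xi^2-K^2)^2}\leq CK.
\]
Both follow from $|\xi^2-K^2|\geq K\,\big||\xi|-K\big|$, together with
$\xi^2-K^2\geq\xi^2/2$ for $|\xi|\geq2K$. Fourier inversion and the
Cauchy-Schwarz inequality yield
\[
\sup|U|^2\leq C[U]_\sigma^2/K,\qquad\sup|\psi|^2\leq C[\psi]_\tau^2/K,\qquad
\sup|U'|^2\leq CK[U]_\sigma^2.
\]
The first bound gives \eqref{Layer}. The other two give \eqref{Flux}, because
$|\cN(U,\psi)|$ is either $0$ or $|U'(0)\psi(0)|$.

\smallskip
\emph{Step 3: products.} Suppose that $m\geq2$ and that the configuration is the
product of $\RR$ with a conical configuration in $\RR^{m-1}$. Take the Fourier
transform along $\RR$, with dual variable $\xi$. Then $\cN(U,\psi)$,
$[U]_\sigma^2$, $[\psi]_\tau^2$ and $\|U\|^2_{\mL^2(O_\delta)}$ are the integrals
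in $\xi$ of the same quantities in dimension $m-1$, with $\lambda-\xi^2$ in place
of $\lambda$. The induction hypothesis gives \eqref{Layer}, and \eqref{Flux} with
the exponent $m-2$.

\smallskip
\emph{Step 4: dyadic localisation.} For a general conical configuration, apply
\eqref{Partition} to $\mathcal K=\{1/2\leq|x|\leq2\}$. A hyperplane that contains
$0$ and $x_i$ contains the line $\RR x_i$, so each tangent configuration is a
product. Let $r_n=2^n/K$ for $n\geq0$, and let $\beta$ be a radial cut-off, equal
to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Define
$\chi_{0,1}=\beta(x/r_0)$, $\tilde\chi_{0,1}=\beta(x/(2r_0))$ and, for $n\geq1$,
\[
\chi_{n,i}=\big(\beta(x/r_n)-\beta(2x/r_n)\big)\varphi_i(x/r_n),\qquad
\tilde\chi_{n,i}=\tilde\varphi_i(x/r_n).
\]
These functions are admissible and $\sum\chi_{n,i}=1$. They are supported in
$A_0=\{|x|\leq4r_0\}$ for $n=0$, and in $A_n=\{r_n/4\leq|x|\leq4r_n\}$ for
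$n\geq1$. Their derivatives of order $l\leq2$ are $O(r_n^{-l})$. Set
\[
\sigma_n=\max(\sigma,2^{-n/2}K)\ \leq\ \tau_n=\max(\tau,2^{-n/2}K).
\]
Let $\chi$ be any of the cut-offs of index $n$, and let
$G=(L_\omega-\lambda)\psi$. We have $r_n^{-1}\leq\tau_n$ and
$r_n^{-1}\leq\tau_n^2/\max(K,\tau)$, so \eqref{Commutator} implies
\begin{equation}\label{Piece}
[\chi\psi]_{\tau_n}^2\leq C\int_{\omega\cap A_n}\tau_n^2|\psi|^2
+\frac{\tau_n^2}{\max(K,\tau)^2}|\nabla\psi|^2+\tau^{-2}|G|^2\,dx.
\end{equation}
By \eqref{Gradient},
$\|\nabla\psi\|^2\leq2\max(K,\tau)^2\tau^{-2}[\psi]_\tau^2$. As the $A_n$ have
finite overlap, the sum of \eqref{Piece} over all $n$ with $\tau_n=\tau$ is at
most $C[\psi]_\tau^2$.

If $\tau_n>\tau$, then $\tau<K$ and $\tau_n^2=K/r_n$. By Lemma \ref{Morawetz}
with $R=4r_n$, the first two terms of \eqref{Piece} are at most
\[
CK^{-1}\|G\|\,(\|\nabla\psi\|+K\|\psi\|)\leq C[\psi]_\tau^2,
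\]
and so is the third. There are at most $C\ell_\sigma$ such indices $n$. The same
reasoning applies to $U$ and $\sigma$. Since the sum of $\sigma_n^{-1}$ over the
indices with $\sigma_n>\sigma$ is at most $C/\sigma$, we conclude that
\begin{equation}\label{Sums}
\begin{gathered}
\sum_{n,i}[\chi_{n,i}\psi]_{\tau_n}^2\leq C\ell_\sigma[\psi]_\tau^2,\qquad
\sum_{n,i}[\tilde\chi_{n,i}U]_{\sigma_n}^2\leq C\ell_\sigma[U]_\sigma^2,\\
\sum_{n,i}\sigma_n^{-1}[\chi_{n,i}U]_{\sigma_n}^2\leq C\sigma^{-1}[U]_\sigma^2.
\end{gathered}
\end{equation}

\emph{Step 5: summation.} Step 1 applies to the piece $n=0$ with the parameters
$\sigma_0,\tau_0$, because $\sigma_0=K$. Each piece with $n\geq1$ lives in a
translate of one of finitely many product configurations, so Step 3 applies to
it. As $\ell_{\sigma_n}\leq\ell_\sigma$,
\[
|\cN(U,\psi)|\leq\sum_{n,i}|\cN(\tilde\chi_{n,i}U,\chi_{n,i}\psi)|
\leq C\ell_\sigma^{m-2}\sum_{n,i}
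[\tilde\chi_{n,i}U]_{\sigma_n}[\chi_{n,i}\psi]_{\tau_n},
\]
and \eqref{Flux} follows from \eqref{Sums}. Likewise,
\[
\|\chi_{n,i}U\|_{\mL^2(O_\delta)}^2\leq
C\delta\sigma_n^{-1}[\chi_{n,i}U]_{\sigma_n}^2.
\]
For $n=0$ this is Step 1. For $n\geq1$ and $\delta\leq cr_n$ it is Step 3, since
only hyperplanes of the tangent configuration then come within distance $\delta$
of the support. For $\delta>cr_n$ it is trivial, because $r_n\sigma_n\geq1$.
Summing with \eqref{Sums} and finite overlap gives \eqref{Layer}.
\end{proof}

\begin{cor}\label{Bounded}
Let $\cH$ contain the faces of all the $\Omega_j$. Let $\omega=\Omega_j$, and let
$O=\Omega$ or $O=\Omega_j$. For $\lambda=k^2$ and $s\leq\sigma^2\leq\tau^2$, the
estimates \eqref{Flux} and \eqref{Layer} hold with $\ell^{d-1}$ in place of
$\ell_\sigma^{m-1}$.
\end{cor}
\begin{proof}
Use \eqref{Partition} with $\mathcal K=\overline\Omega$. Since
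$1\leq k\leq\sigma^2$, the inequality \eqref{Gradient} gives
$\sigma^{-2}(\|\nabla U\|^2+\|U\|^2)\leq3[U]_\sigma^2$, and similarly for
$\psi$. By \eqref{Commutator}, multiplication by $\varphi_i$ or
$\tilde\varphi_i$ is therefore bounded for $[\cdot]_\sigma$ and $[\cdot]_\tau$.
Apply Proposition \ref{Bilinear} in each tangent configuration and sum. The
estimate \eqref{Layer} is obtained in this way for $\delta\leq c$, and it is
trivial for $\delta>c$.
\end{proof}

\section{Restriction to subdomains}

Let $s_n=2^ns$, and let $N\geq0$ be the least integer with $s_N\geq k^2$. Then
$s_N\leq2k^2$ and $N+1\leq C\ell$. Let $E_0^\omega$, $E_n^\omega$
($1\leq n\leq N$) and $E_\infty^\omega$ be the spectral projectors of
$|L_\omega-k^2|$ on $[0,s_0]$, $(s_{n-1},s_n]$ and $(s_N,\infty)$. They are
orthogonal for $w_\omega$. For $U=E_n^\omega u$ with $n\leq N$, and for
$\lambda=k^2$,
\begin{equation}\label{Bands}
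[U]_{\sqrt{s_n}}^2\leq2s_n\|U\|^2\leq4w_\omega(U),\qquad
\|E_\infty^\omega u\|_{\mH^1}^2\leq3w_\omega(E_\infty^\omega u).
\end{equation}

\begin{thm}\label{Restriction}
For all $u\in\mH^1(\Omega)$, we have
$\sum_jw_{\Omega_j}(u|_{\Omega_j})\leq C\ell^{2d}w_\Omega(u)$.
\end{thm}
\begin{proof}
Let $|u|_j:=\|(k^2-L_{\Omega_j})_+^{1/2}(u|_{\Omega_j})\|$, where
$x_+=\max(x,0)$. From $|x|=x+2(-x)_+$ we get
\[
\sum_jw_{\Omega_j}(u|_{\Omega_j})=\|\nabla u\|^2+(s-k^2)\|u\|^2+2\sum_j|u|_j^2
\leq w_\Omega(u)+2\sum_j|u|_j^2.
\]
So only the semi-norms $|\cdot|_j$ need to be estimated. First,
$|E_\infty^\Omega u|_j^2\leq k^2\|E_\infty^\Omega u\|^2\leq w_\Omega(u)$.

Next let $U=E_n^\Omega u$ with $n\leq N$, and let
$U_l=E_l^{\Omega_j}(U|_{\Omega_j})$. Then
$|U|_j^2\leq\sum_{l\leq N}s_l\|U_l\|^2$. For $l\leq n$ we have
$s_l\|U_l\|^2\leq s_n\|U\|^2$. For $n<l\leq N$, let $\psi$ be the element of the
range of $E_l^{\Omega_j}$ such that $(L_{\Omega_j}-k^2)\psi=U_l$. Then
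$\|\psi\|\leq2\|U_l\|/s_l$. Corollary \ref{Bounded} with $\sigma^2=s_n$ and
$\tau^2=s_l$ gives
\[
\|U_l\|^2=\cN(U,\psi)+((L_\Omega-k^2)U,\psi)_{\mL^2(\Omega_j)}
\leq C\ell^{d-1}\sqrt{s_ns_l}\,\|U\|\,\|\psi\|.
\]
Thus $s_l\|U_l\|^2\leq C\ell^{2d-2}s_n\|U\|^2$ for all $l\leq N$, and
$|U|_j^2\leq C\ell^{2d-1}w_\Omega(U)$ by \eqref{Bands}. The triangle inequality
and the Cauchy-Schwarz inequality over $n=0,\dots,N$ conclude the proof.
\end{proof}

The layer estimate \eqref{Layer} allows us to compare the two reference
impedances.

\begin{lem}\label{Comparison}
We have $\Theta\leq3\Lambda$. If $kh\leq1$, then $\Lambda\leq Cks^{-1/2}\Theta$,
where $C$ also depends on the shape regularity of the mesh and on the polynomial
degree.
\end{lem}
\begin{proof}
The first claim follows from $\|u\|_\mW^2\leq3\|u\|_{\HH}^2$. For the second, let
$\omega=\Omega_j$, $u\in\Vh(\omega)$ and $\vartheta=(1-k\dist(x,\Gamma_j))_+$.
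For $U=E_n^\omega u$ with $n\leq N$, we have
$\|\nabla(\vartheta U)\|^2=\Re(L_\omega U,\vartheta^2U)+\|U\nabla\vartheta\|^2$.
Corollary \ref{Bounded} with $O=\omega$ and $\delta=1/k$ then gives
\[
\|\vartheta U\|_{\mH^1}^2\leq4k^2\|U\|_{\mL^2(O_{1/k})}^2+k^{-2}s_n^2\|U\|^2
\leq Cks_n^{-1/2}w_\omega(u).
\]
Also $\|\vartheta E_\infty^\omega u\|_{\mH^1}^2\leq Cw_\omega(u)$ by
\eqref{Bands}. Summing a geometric series and using Lemma \ref{Equivalence}, we
obtain $\|\vartheta u\|_{\mH^1}^2\leq Cks^{-1/2}w_{\omega,h}(u)$. The Scott-Zhang
interpolant \cite{SZ} of $\vartheta u$ has the same trace as $u$. Since
$kh\leq1$, its $\mH^1$ norm is at most $C\|\vartheta u\|_{\mH^1}$.
\end{proof}

\section{High frequency coercivity estimate}

We can now state the main result. Recall that $t_\mW^\pm$ are the bounds of the
impedance relative to the operator $\Theta$ of \eqref{DefTheta}.

\begin{thm}\label{Main}
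Under Assumptions \ref{A1}--\ref{A4},
\[
\gamma_h\geq\frac c{\ell^{2d}}\,
\frac{\min(1,k^2\alpha_h/s)}{(1+(t_h^*)^2)(t_\mW^+)^2+(t_\mW^-)^{-2}},
\]
where $c>0$ depends only on $\Omega_1,\dots,\Omega_{\mathrm J}$. In particular,
$\gamma_h\geq c\,\ell^{-2d}\min(1,k^2\alpha_h/s)$ for $\mT=\Theta$.
\end{thm}
\begin{proof}
By Theorem \ref{Restriction} and two applications of Lemma \ref{Equivalence},
$\|u\|_\mW^2\leq C\ell^{2d}w_{\Omega,h}(u)$ for $u\in\XX(\Omega)$. Lemma
\ref{GlobalInfSup} then gives $\alpha_\mW\geq c\,\ell^{-2d}\min(1,k^2\alpha_h/s)$.
Apply Theorem \ref{Abstract}, using \eqref{Continuity} and
$\alpha_\mW\leq1\leq t_\mW^+/t_\mW^-$.
\end{proof}

By Lemma \ref{Comparison}, $t_\mW^-\geq t_h^-/\sqrt3$ and
$(t_\mW^+)^2\leq Cks^{-1/2}(t_h^+)^2$. This yields a bound in terms of the same
constants as \eqref{Known}.

\begin{cor}\label{SameConstants}
Suppose that $s=2k$ is admissible and that $kh\leq1$. For every impedance
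satisfying Assumption \ref{A3},
\[
\gamma_h\geq\frac c{(1+\log k)^{2d}}\,
\frac{\min(1,k\alpha_h)}{\sqrt k\,(1+(t_h^*)^2)(t_h^+)^2+(t_h^-)^{-2}},
\]
where $c$ also depends on the shape regularity and on the polynomial degree.
\end{cor}

\begin{example}\label{Damped}
Let $\kappa=k_0+i$ with $k_0\geq1$, and take shape regular meshes with $kh\leq1$
and $k^3\eps_h^2\leq2$. Then $\|a\|=1$, and $\alpha_h$ is the minimum of
$|\lambda-\kappa^2|/(\lambda+k^2)$ over the spectrum of $L_{\Omega,h}$. So
$\alpha_h\geq c/k$, and for $d\geq2$ this order is exact by Proposition
\ref{UpperLambda} below. The table lists the resulting lower bounds on
$\gamma_h$. The factor $\ell^{-2d}$ is omitted in the last column.
\begin{center}
\begin{tabular}{lcc}
\toprule
impedance&from \eqref{Known}&present article\\
\midrule
Despr\'es&$k^{-3/2}$&$k^{-1/2}$\\
$\Lambda$&$k^{-1}$&$k^{-1/2}$\\
$k^{-1/4}\Lambda$&$k^{-5/4}$&$k^{-1/4}$\\
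$\Theta$&at best $k^{-1}$&$1$\\
\bottomrule
\end{tabular}
\end{center}
The first row refers to $k$ times the boundary mass matrix, for convex
$\Omega,\Omega_j$ and quasi-uniform meshes with $h$ of order $k^{-3/2}$. There,
the trace and inverse inequalities give $t_h^+\leq C$ and $(t_h^-)^2\geq ckh$. By
Lemma \ref{GMRes}, GMRes with $\mT=\Theta$ halves the residual in
$O((1+\log k)^{2d})$ iterations, however fine the mesh.
\end{example}

\begin{remark}
It is not necessary to diagonalise the local operators. For $x\geq0$, the
function $(|x-k^2|+s)^{-1}$ is equivalent, with absolute constants, to
\[
\frac1{x+k^2}+\sum_{n=0}^N\Im\frac1{x-k^2-is_n}.
\]
To see this, split the sum according to whether $s_n\leq|x-k^2|$. Hence each
block of $\Theta^{-1}$ is spectrally equivalent to the corresponding block of
$\Lambda^{-1}$ plus the imaginary parts of $O(\ell)$ Neumann-to-Dirichlet maps of
damped local problems. Theorem \ref{Main} gives the same bound for the impedance
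defined by this sum.
\end{remark}

\section{Upper bounds}

In this section $\kappa$ is constant and $s=2k$. Constants may depend on the
shape regularity of the mesh and on the polynomial degree. For $\kappa=k_0+i$ and
$\mT=\Theta$, Theorem \ref{Main} is optimal up to logarithms simply because
$\gamma_h\leq2$. We show that this is also true without absorption, however close
$k$ is to a resonance. We need an observability inequality.

\begin{lem}\label{Observability}
There is $c_0\in(0,1]$ such that the following holds if $\kappa=k$ and
$k^3(\eps_h^2+h^2)\leq c_0$. If $u\in\VV(\Omega)$, $p\in\VV(\Sigma)^*$ and
$f\in\mL^2(\Omega)$ satisfy $a(u,v)=(f,v)+\langle p,\mB v\rangle$ for all
$v\in\VV(\Omega)$, then
\[
\|u\|\leq C\ell^dk^{-1/2}\big(\|\mB u\|_\Theta+\|p\|_{\Theta^{-1}}\big)
+Ck^{-1}\|f\|.
\]
\end{lem}
\begin{proof}
Extend $u$ by zero and solve $-\Delta z-k^2z=u$ in $\RR^d$ with the outgoing
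condition. On any fixed ball, this solution satisfies
$k\|z\|+\|\nabla z\|+k^{-1}\|D^2z\|\leq C\|u\|$, see \cite[Lemma 3.5]{MS}.
Multiply $z$ by a fixed cut-off, equal to $1$ near $\overline\Omega$ and
supported inside a cube $\widehat\Omega$. Then
$\|(L_{\widehat\Omega}-k^2)z\|\leq C\|u\|$, so
$w_{\widehat\Omega}(z)\leq C\|u\|^2/k$. Theorem \ref{Restriction} only requires
$k\leq s\leq2k^2$. Applied to the partition of $\widehat\Omega$ formed by the
$\Omega_j$ and the components of $\widehat\Omega\setminus\overline\Omega$, it
gives
\[
\sum_jw_{\Omega_j}(z)\leq C\ell^{2d}\|u\|^2/k.
\]
The functional $v\mapsto(u,v)-a(z,v)$ vanishes on the kernel of $\mB$, so it
takes the same value at $u$ and at $\mB^\dagger\mB u$. By \eqref{Continuity} and
Lemma \ref{Equivalence},
\begin{equation}\label{Obs1}
\|u\|^2\leq|a(z,u)|+C\ell^dk^{-1/2}\|u\|\,\|\mB u\|_\Theta.
\end{equation}
Let $z_h$ be the $\HH$ projection of $z$ onto $\VV(\Omega)$. Then
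$\|z-z_h\|_{\HH}\leq Ckh\|u\|$, and by duality
$\|z-z_h\|\leq Ckh\eps_h\|u\|$. It follows that $\|z_h\|\leq C\|u\|/k$ and, by
Lemma \ref{Equivalence}, that $\|z_h\|_\mW\leq C\ell^dk^{-1/2}\|u\|$. Since
\[
a(u,z)=(f,z_h)+\langle p,\mB z_h\rangle-2k^2(u,z-z_h),
\]
we get
\[
|a(z,u)|=|a(u,z)|\leq C\|u\|\big(k^{-1}\|f\|+\ell^dk^{-1/2}\|p\|_{\Theta^{-1}}
+c_0\|u\|\big).
\]
Insert this in \eqref{Obs1} and absorb the last term by taking $c_0$ small.
\end{proof}

\begin{thm}\label{Upper}
Let $\kappa=k$, $k^3(\eps_h^2+h^2)\leq c_0$ and $\mT=\Theta$. Then
\[
c\,\ell^{-2d}\min(1,k\alpha_h)\leq\gamma_h\leq C\ell^{2d}\min(1,k\alpha_h).
\]
\end{thm}
\begin{proof}
The lower bound is Theorem \ref{Main}. As $\gamma_h\leq2$, it suffices to prove
$\gamma_h\leq C\ell^{2d}k\alpha_h$ when $\alpha_h\leq1/2$. There is an eigenvalue
$\lambda$ of $L_{\Omega,h}$ with $\alpha_h=|\lambda-k^2|/(\lambda+k^2)$, so
$|\lambda-k^2|\leq4k^2\alpha_h$. Let $f$ be a corresponding eigenfunction with
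$\|f\|=1$. The discrete solution with source $f$ is $u=f/(\lambda-k^2)$.
Decompose it as $u=u_f+u_q$ according to Lemma \ref{Recall} iii), with
$u_q=(\mA-i\mB^*\Theta\mB)^{-1}\mB^*q$.

Testing the equation of $u_f$ with $u_f$ and taking imaginary parts gives
$\|\mB u_f\|_\Theta^2\leq\|u_f\|$. Lemma \ref{Observability} with
$p=i\Theta\mB u_f$ then yields
\[
\|u_f\|\leq C\ell^{2d}/k,\qquad
\|q\|_{\Theta^{-1}}\leq2\|\mB u_f\|_\Theta/\gamma_h
\leq C\ell^dk^{-1/2}/\gamma_h.
\]
The pair $\bc=(\mB u_q,q+i\Theta\mB u_q)$ lies in $\sC$ and has $q_-=q$. So
$\|\bc\|_\mT\leq\|q\|_{\Theta^{-1}}$ by \eqref{Energy}, and Lemma
\ref{Observability} gives $\|u_q\|\leq C\ell^dk^{-1/2}\|q\|_{\Theta^{-1}}$.
Altogether, $1/(4k^2\alpha_h)\leq\|u\|\leq C\ell^{2d}/(k\gamma_h)$.
\end{proof}

Finally, waves that travel along a face prevent $\Lambda$ from doing as well as
$\Theta$.

\begin{prop}\label{UpperLambda}
Let $d\geq2$, $\kappa=k_0+i$ and $k^3\eps_h^2\leq2$. For $k$ large enough,
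$\alpha_h\leq C/k$, and every impedance satisfying Assumption \ref{A3} has
\[
\gamma_h\leq Ck^{-1/2}(t_h^-)^{-2}.
\]
\end{prop}
\begin{proof}
Choose a point of $\partial\Omega$ near which $\Omega$ and some $\Omega_j$ both
coincide with a half-space, and coordinates $x=(x',x_d)$ in which this half-space
is $\{x_d>0\}$. Set
\[
u=k^{1/4}e^{ikx_1}\chi(x')\,\chi_1(\sqrt k\,x_d),
\]
where $\chi,\chi_1$ are fixed cut-offs with small support, equal to $1$ near $0$.
Then $u\in D(L_\Omega)$, $c\leq\|u\|\leq C$, $\|(L_\Omega-k^2)u\|\leq Ck$ and
$\|u\|_{\mL^2(\Gamma_j)}\geq ck^{1/4}$. Let $u_h$ be the $\mH^1$ projection of $u$
onto $\Vh(\Omega)$. By the definition of $\eps_h$ and \eqref{Resolvents},
$\|u-u_h\|_{\mH^1}\leq Ck^{1/2}$ and $\|u-u_h\|\leq C/k$. Hence
\[
(L_{\Omega,h}-k^2)u_h=P_h\big((L_\Omega-k^2)u+2k^2(u-u_h)\big)
\]
has norm at most $Ck$. For large $k$ we have $\|u_h\|\geq c$, and therefore
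$\alpha_h\leq C/k$. The trace inequality
$k\|v\|_{\mL^2(\Gamma_j)}^2\leq C\|v\|_{\mH^1(\Omega_j)}^2$ gives
$\|\mB u_h\|_\Lambda\geq ck^{3/4}-Ck^{1/2}$.

Let $p=\Ts\mB u_h$, and let $z\in\XX(\Omega)$ solve
$a(z,v)=\langle p,\mB v\rangle$ for all $v\in\XX(\Omega)$. As $\mA z$ vanishes on
the kernel of $\mB$, we have $\mA z=\mB^*p'$ for some $p'$. The pair
$(\mB z,p')$ lies in $\sC$ and differs from $(0,p)$ by an element of $\sX$. So
$\|\mB z\|_{\Ts}\leq\nu_h\|p\|_{\Ts^{-1}}$, and
\[
2k_0\|z\|^2=|\Im a(z,z)|\leq\nu_h\|p\|_{\Ts^{-1}}^2,\qquad
\|p\|_{\Ts^{-1}}^2=a(z,u_h)\leq Ck\|z\|.
\]
Hence $\nu_h\geq c\|p\|_{\Ts^{-1}}^2/k\geq c\,(t_h^-)^2k^{1/2}$. Lemma
\ref{Angle} concludes the proof.
\end{proof}

In the setting of Example \ref{Damped} with $d\geq2$, the impedance $\Lambda$
thus has $c\,\ell^{-2d}k^{-1/2}\leq\gamma_h\leq Ck^{-1/2}$, whereas $\Theta$ has
$\gamma_h\geq c\,\ell^{-2d}$. We do not know whether some positive definite
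block-diagonal impedance achieves $\gamma_h\geq c$.

\begin{thebibliography}{99}\small

\bibitem{AHLL} D.~Applegate, O.~Hinder, H.~Lu and M.~Lubin. Faster first-order
primal-dual methods for linear programming using restarts and sharpness.
\emph{Math. Program.} 201, 2023.

\bibitem{AC} R.~Atchekzai and X.~Claeys. Accelerating non-local exchange in
generalized optimized Schwarz methods. arXiv:2401.03073.

\bibitem{BBCM} A.~Boisneault, M.~Bonazzoli, X.~Claeys and P.~Marchand. Discrete
FEM-BEM coupling with the Generalized Optimized Schwarz Method. arXiv:2601.16817.

\bibitem{BAG} Y.~Boubendir, X.~Antoine and C.~Geuzaine. A quasi-optimal
non-overlapping domain decomposition algorithm for the Helmholtz equation.
\emph{J. Comput. Phys.} 231, 2012.

\bibitem{Bourgain} J.~Bourgain. Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations.
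\emph{Geom. Funct. Anal.} 3, 1993.

\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov. Restrictions of the
Laplace-Beltrami eigenfunctions to submanifolds. \emph{Duke Math. J.} 138, 2007.

\bibitem{Christianson} H.~Christianson. A one point non-concentration estimate
for Laplace eigenfunctions on polygons. arXiv:1808.03332.

\bibitem{CHT} H.~Christianson, A.~Hassell and J.~A.~Toth. Exterior mass estimates
and $L^2$-restriction bounds for Neumann data along hypersurfaces.
\emph{Int. Math. Res. Not.}, 2015.

\bibitem{CT} H.~Christianson and J.~A.~Toth. Non-concentration and restriction
bounds for Neumann eigenfunctions of piecewise $C^\infty$ bounded planar domains.
arXiv:2012.15237.

\bibitem{Claeys21} X.~Claeys. Non-local variant of the optimised Schwarz method
for arbitrary non-overlapping subdomain partitions.
\emph{ESAIM Math. Model. Numer. Anal.} 55, 2021.

\bibitem{Claeys} X.~Claeys. Non-self adjoint impedance in Generalized Optimized
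Schwarz Methods. arXiv:2108.03652.

\bibitem{Claeys23} X.~Claeys. Non-local optimized Schwarz method with physical
boundaries. arXiv:2301.02921.

\bibitem{Claeys26} X.~Claeys. Coarse space preconditioning for Generalized
Optimized Schwarz Methods. Part I: continuous case. arXiv:2608.08505.

\bibitem{CP} X.~Claeys and E.~Parolin. Robust treatment of cross-points in
Optimized Schwarz Methods. \emph{Numer. Math.} 151, 2022. arXiv:2003.06657.

\bibitem{CGJ} F.~Collino, S.~Ghanemi and P.~Joly. Domain decomposition method for
harmonic wave propagation: a general presentation.
\emph{Comput. Methods Appl. Mech. Engrg.} 184, 2000.

\bibitem{Despres} B.~Despr\'es. \emph{M\'ethodes de d\'ecomposition de domaine
pour les probl\`emes de propagation d'ondes en r\'egime harmonique}. PhD thesis,
Universit\'e Paris IX Dauphine, 1991.

\bibitem{GGGLS} J.~Galkowski, S.~Gong, I.~G.~Graham, D.~Lafontaine and
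E.~A.~Spence. Convergence of overlapping domain decomposition methods with PML
transmission conditions applied to nontrapping Helmholtz problems.
arXiv:2404.02156.

\bibitem{MS} J.~M.~Melenk and S.~Sauter. Convergence analysis for finite element
discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary
conditions. \emph{Math. Comp.} 79, 2010.

\bibitem{Pechstein} C.~Pechstein. A unified theory of non-overlapping
Robin-Schwarz methods: continuous and discrete, including cross points.
arXiv:2204.03436.

\bibitem{PV} B.~Perthame and L.~Vega. Morrey-Campanato estimates for Helmholtz
equations. \emph{J. Funct. Anal.} 164, 1999.

\bibitem{SZ} L.~R.~Scott and S.~Zhang. Finite element interpolation of nonsmooth
functions satisfying boundary conditions. \emph{Math. Comp.} 54, 1990.

\bibitem{VK} E.~Vecharynski and A.~V.~Knyazev. Absolute value preconditioning for
symmetric indefinite linear systems. \emph{SIAM J. Sci. Comput.} 35, 2013.

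\bibitem{XZ} J.~Xu and L.~Zikatanov. Some observations on Babu\v{s}ka and Brezzi
theories. \emph{Numer. Math.} 94, 2003.

\end{thebibliography}
\end{document}
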